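# A short proof of the Badiale–Guida–Rolando compactness theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badiale, Guida and Rolando proved compact embeddings of the radial functions in $D^{1,p}(\mathbb R^N)\cap L^p(V\,dx)$ into $L^{q_1}_K+L^{q_2}_K$, assuming bounds $K\le \Lambda|x|^\alpha V^\beta$ near zero and near infinity. Their result consists of an embedding criterion and four theorems giving ranges of exponents, and its proof is a long case analysis. We derive all four ranges from one pointwise inequality, and we prove the criterion, including its converse, directly from the definitions. The argument also reaches the endpoint $q=p\beta>1$, and the resulting range is optimal.

## 1. The theorems

Let $1<p<N$. Let $V:(0,\infty)\to[0,\infty]$ be measurable and integrable on some interval, and let $K:(0,\infty)\to(0,\infty)$ belong to $L^1_{\rm loc}(0,\infty)$. We write $r=|x|$ and identify radial functions with their profiles. We use the conventions $V^0=1$ and $0\cdot\infty=0$.

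Let $D^{1,p}(\mathbb R^N)$ be the completion of $C_c^\infty(\mathbb R^N)$ in the $L^p$ norm of the gradient. Put
$$
\|u\|^p=\int_{\mathbb R^N}\big(|\nabla u|^p+V|u|^p\big)\,dx,\qquad W=\{u\in D^{1,p}(\mathbb R^N):\|u\|<\infty\},
$$
and let $W_{\rm rad}$ be the radial subspace of $W$. Write $\|\cdot\|_q$ for the norm of $L^q_K=L^q(\mathbb R^N,K\,dx)$. The space $X=L^{q_1}_K+L^{q_2}_K$ has the norm
$$
\|f\|_X=\inf_{f=f_1+f_2}\max\{\|f_1\|_{q_1},\|f_2\|_{q_2}\}.
$$

We treat the two ends $e\in\{0,\infty\}$ together. Let $B_R=\{|x|<R\}$, and set
$$
E_R=B_R\quad\text{if }e=0,\qquad E_R=\mathbb R^N\setminus B_R\quad\text{if }e=\infty .
$$
"Near $e$" means on a fixed interval $(0,\rho)$ or $(\rho,\infty)$, respectively. Inequalities involving $V$ or $K$ are understood almost everywhere, and $\lambda,\Lambda$ denote positive constants. For $q>1$ define
$$
\mathcal S_e(q,R)=\sup_u\int_{E_R}K|u|^q\,dx,\qquad
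\mathcal R_e(q,R)=\sup_{u,h}\int_{E_R}K|u|^{q-1}|h|\,dx .
$$
Here $u$ ranges over the unit ball of $W_{\rm rad}$ and $h$ over the unit ball of $W$, so $h$ need not be radial. Clearly $\mathcal S_e\le\mathcal R_e$, and both can only decrease as $R$ moves towards $e$.

**Theorem A** ([1, Theorem 2.1]). *Let $q_1,q_2>1$.*

*(i) If $\mathcal S_0(q_1,R_1)$ and $\mathcal S_\infty(q_2,R_2)$ are finite for some $R_1,R_2>0$, then $W_{\rm rad}$ embeds continuously in $X$.*

*(ii) If $\lim_{R\to0}\mathcal S_0(q_1,R)=\lim_{R\to\infty}\mathcal S_\infty(q_2,R)=0$, then $W_{\rm rad}$ embeds compactly in $X$.*

*(iii) If $\int_{B_1}K\,dx<\infty$ and $q_1\le q_2$, then the converses of (i) and (ii) hold.*

The ranges of exponents are described by the following numbers, where defined:
$$
q^*=p\,\frac{\alpha-p\beta+N}{N-p},\qquad
q_*=p\,\frac{\alpha-\gamma\beta+N}{N-\gamma},\qquad
q_{**}=p\,\frac{p\alpha+(1-p\beta)\gamma+p(N-1)}{p(N-1)-(p-1)\gamma}.
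$$
Put $\bar\gamma=p(N-1)/(p-1)$, so that $\bar\gamma>N$.

**Theorem B** ([1, Theorems 2.2, 2.3, 2.5 and 2.7]). *Let $\alpha\in\mathbb R$, $0\le\beta\le1$ and $q>\max\{1,p\beta\}$. Suppose that $K\le\Lambda r^\alpha V^\beta$ near $e$. Then $\mathcal R_e(q,R)\to0$ as $R\to e$ in each of the following situations.*

*(a) $e=0$ and $q<q^*$.*

*(b) $e=\infty$ and $q>q^*$.*

*(c) $e=\infty$, $V\ge\lambda r^{-\gamma}$ near $\infty$ for some $\gamma\le p$, and $q>\max\{q_*,q_{**}\}$.*

*(d) $e=0$, $V\ge\lambda r^{-\gamma}$ near $0$ for some $\gamma\ge p$, and both conditions in the relevant row hold:*

| Range of $\gamma$ | First condition | Second condition |
|---|---|---|
| $p\le\gamma<N$ | $q<q_*$ | $q<q_{**}$ |
| $\gamma=N$ | $\alpha>-(1-\beta)\gamma$ | $q<q_{**}$ |
| $N<\gamma<\bar\gamma$ | $q>q_*$ | $q<q_{**}$ |
| $\gamma=\bar\gamma$ | $q>q_*$ | $\alpha>-(1-\beta)\gamma$ |
| $\gamma>\bar\gamma$ | $q>q_*$ | $q>q_{**}$ |

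The table, together with $q>\max\{1,p\beta\}$, describes the region $\mathcal A_{\beta,\gamma}$ of [1]. Applying Theorem B at each end, with independent parameters, and then Theorem A(ii) gives the compact embeddings.

The statements in [1] carry further hypotheses that we do not need: $K\in L^s_{\rm loc}$ for some $s>1$, finiteness of $V$ near $e$ in Theorem B, and $N\ge3$ in (d). The lower bound on $\alpha$ in [1, Theorem 2.2] says only that the range of $q$ in (a) is nonempty.

## 2. Earlier work and what is new

Radial compactness goes back to Strauss [9]. Under separate power bounds on continuous $V$ and $K$, embeddings into a single space $L^q_K$ were proved by Su, Wang and Willem [11], and for $q<p$ by Su and Tian [12]. Badiale, Pisani and Rolando [5] treated sums of Lebesgue spaces with $V=0$.

Theorems A and B are due to Badiale, Guida and Rolando, in [3] for $p=2$ and in [1] for general $p$. The journal article [2] restates them and refers to [1] for the proofs. Versions for other operators appear in [6, 7, 8]. I know of no proof of the full statement simpler than the one in [1].

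That proof starts from a Hölder–Sobolev estimate, established in five cases according to $\beta$. Parts (a)–(d) then take three, three, five and five cases, and (d) also needs an appendix that solves systems of inequalities for an auxiliary parameter. The radial decay estimates are quoted or adapted from [4, 11]. Theorem A rests on an estimate on annuli, Rellich's theorem, and results on sum spaces from [5].

The contribution of this paper is a simpler proof. Two changes remove the case analysis.

1. We replace $V$ by
$$
M=V+r^{-p}.
$$
By Hardy's inequality this gives an equivalent norm. Parts (a) and (b) become the case $\gamma=p$ of (d) and (c), and the Hölder–Sobolev estimate is no longer needed.
2. We raise $\beta$ to the single value $\min\{1,q/p\}$, which does not depend on $\alpha$, on $\gamma$ or on the end. The only distinction left is between $q\ge p$ and $q<p$.

To state the resulting estimate, put
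$$
\kappa=\alpha+(1-\beta)\gamma,\qquad \mu=\frac{N-\gamma}{p},\qquad \nu=\frac{p(N-1)-(p-1)\gamma}{p^2},
$$
and
$$
\delta=\begin{cases}\kappa-\mu(q-p)&\text{if }q\le p,\\ \kappa-\nu(q-p)&\text{if }q\ge p.\end{cases}
$$
Call $\gamma$ *admissible* if $\gamma\ge p$ when $e=0$, and $\gamma\le p$ when $e=\infty$. Equivalently, $r^{\gamma/p}\le r$ near $e$.

**Theorem C.** *Let $\alpha\in\mathbb R$ and $0\le\beta\le1$, and let $\gamma$ be admissible. Suppose that*
$$
K\le\Lambda r^\alpha M^\beta\quad\text{and}\quad M\ge\lambda r^{-\gamma}\qquad\text{near }e. \tag{H}
$$
*Let $q>1$ and $q\ge p\beta$. Assume $\delta>0$ if $e=0$, and $\delta<0$ if $e=\infty$. Then*
$$
\mathcal R_e(q,R)\le CR^\delta\qquad\text{for $R$ near }e.
$$

Theorem C contains Theorem B and adds the endpoint $q=p\beta>1$. Section 6 shows that its range and its rate are optimal.

The individual tools are classical. The radial bounds in Section 3 are those of Strauss [9], Ni [10] and Su, Wang and Willem [11]. We reprove them by working at the length scale set by the potential, a familiar device for Schrödinger operators. Using such a bound on the factor $|u|^{q-p}$ is Strauss's idea. Raising $\beta$ by means of a lower bound on the potential is taken from [1, 3], where the amount is chosen case by case. Those papers also remark that the agreement of their theorems at $\gamma=p$ is consistent with Hardy's inequality.

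## 3. Two basic estimates

Below, $C$ and $c$ are positive constants that do not depend on $u$, $h$, $R$ or the point at which an inequality is evaluated.

We use two textbook facts. First, each $u\in W_{\rm rad}$ has a locally absolutely continuous profile on $(0,\infty)$, with $|\nabla u|=|u'|$. We always use this representative. Second, the Banach space $W_{\rm rad}$ is reflexive, since $u\mapsto(\nabla u,V^{1/p}u)$ identifies it with a closed subspace of $L^p(\mathbb R^N;\mathbb R^{N+1})$.

We also recall Hardy's inequality. Since $\operatorname{div}(r^{-p}x)=(N-p)r^{-p}$, integration by parts gives
$$
(N-p)\int r^{-p}|h|^p\,dx\le p\int r^{1-p}|h|^{p-1}|\nabla h|\,dx\qquad(h\in C_c^\infty(\mathbb R^N)).
$$
By Hölder's inequality and density, $\int r^{-p}|h|^p\,dx\le\big(\tfrac p{N-p}\big)^p\int|\nabla h|^p\,dx$ on $D^{1,p}(\mathbb R^N)$. Hence
$$
\int_{\mathbb R^N}M|h|^p\,dx\le C\|h\|^p\qquad(h\in W). \tag{1}
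$$

**Lemma.** *Every $u\in W_{\rm rad}$ satisfies*
$$
|u(t)|\le Ct^{-(N-p)/p}\|u\|\qquad\text{for all }t>0. \tag{2}
$$
*If $\gamma$ is admissible and $M\ge\lambda r^{-\gamma}$ near $e$, then also*
$$
|u(t)|\le Ct^{-\nu}\|u\|\qquad\text{for $t$ near }e. \tag{3}
$$

*Proof.* Let $\ell>0$ and $I=(t,t+\ell)$. Averaging $|u(t)|\le|u(s)|+\int_I|u'|$ over $s\in I$ gives $|u(t)|\le\int_I(|u'|+\ell^{-1}|u|)\,ds$. By Hölder's inequality and polar coordinates,
$$
|u(t)|^p\le C\ell^{p-1}t^{1-N}\int_{t<|x|<t+\ell}\big(|\nabla u|^p+\ell^{-p}|u|^p\big)\,dx .
$$

Take $\ell=t^{\gamma/p}$, so that $\ell^{p-1}t^{1-N}=t^{-p\nu}$. For $t$ near $e$ we have $\ell\le t$. On the domain of integration we then have $t<r<2t$, and so
$$
\ell^{-p}=t^{-\gamma}\le2^{|\gamma|}r^{-\gamma}\le CM.
$$
Now (1) gives (3).

For $\gamma=p$, the inequalities $\ell\le t$ and $M\ge r^{-\gamma}$ hold everywhere, and $\nu=(N-p)/p$. The same argument therefore gives (2). ∎

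## 4. Proofs of Theorems C and B

**Proof of Theorem C.** Let $u\in W_{\rm rad}$ and $h\in W$ have norm at most $1$. Put
$$
w=\max\{|u|,|h|\},\qquad g=Mw^p.
$$
By (1), $\int g\,dx\le C$. We claim that near $e$
$$
\boxed{\,K|u|^{q-1}|h|\le Cr^\delta\big(g+r^{-N}\big).\,} \tag{4}
$$

We may ignore the set where $M=\infty$, since $w=0$ almost everywhere on it. As $r^\gamma M\ge\lambda$, hypothesis (H) gives, for each fixed $\theta\ge\beta$,
$$
K\le\Lambda r^{\alpha-\beta\gamma}(r^\gamma M)^\beta\le Cr^{\alpha-\beta\gamma}(r^\gamma M)^\theta=Cr^{\kappa-\gamma(1-\theta)}M^\theta .
$$

If $q\ge p$, take $\theta=1$. By (3),
$$
K|u|^{q-1}|h|\le K|u|^{q-p}w^p\le Cr^{\kappa-\nu(q-p)}g=Cr^\delta g .
$$

If $q<p$, take $\theta=q/p$, which is at least $\beta$ by assumption. Then $\delta=\kappa+(N-\gamma)(1-\theta)$, so
$$
K|u|^{q-1}|h|\le Kw^q\le Cr^{\kappa-\gamma(1-\theta)}g^\theta=Cr^\delta g^\theta\,(r^{-N})^{1-\theta}\le Cr^\delta\big(g+r^{-N}\big).
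$$

This proves (4). By the assumption on the sign of $\delta$,
$$
r^\delta\le R^\delta\ \text{ on }E_R,\qquad \int_{E_R}r^{\delta-N}\,dx=\frac{|S^{N-1}|}{|\delta|}\,R^\delta .
$$
Integrating (4) over $E_R$ finishes the proof. ∎

**Proof of Theorem B.** In (a) and (b), set $\gamma=p$. Since $M\ge V$ and $M\ge r^{-p}$, hypothesis (H) holds in all four parts. It remains to read off the sign of $\delta$.

The definitions give $q_*=p+\kappa/\mu$ if $\mu\neq0$, and $q_{**}=p+\kappa/\nu$ if $\nu\ne0$. Thus $\delta$ is one of the two numbers
$$
\mu\,(q_*-q),\qquad \nu\,(q_{**}-q), \tag{5}
$$
where the first is read as $\kappa$ if $\mu=0$, and the second as $\kappa$ if $\nu=0$. Moreover, $\mu$ has the sign of $N-\gamma$, and $\nu$ has the sign of $\bar\gamma-\gamma$.

The two columns of conditions in (d) therefore say exactly that the two numbers in (5) are positive. In (c) we have $\mu,\nu>0$, and both numbers are negative. In (a) and (b), both equal $\frac{N-p}{p}(q^*-q)$, which is positive in (a) and negative in (b). So Theorem C applies in every part, and $\mathcal R_e(q,R)\le CR^\delta\to0$. ∎

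## 5. Proof of Theorem A

Let $U$ be the closed unit ball of $W_{\rm rad}$.

**Parts (i) and (ii).** Let $0<a<b$ and $A=B_b\setminus B_a$. Splitting $u\in U$ over the sets $B_a$, $A$ and $\mathbb R^N\setminus B_b$ gives
$$
\|u\|_X\le\mathcal S_0(q_1,a)^{1/q_1}+\|u\mathbf 1_A\|_{q_1}+\mathcal S_\infty(q_2,b)^{1/q_2}. \tag{6}
$$
The weight $K$ is integrable on $A$, and by (2) the functions in $U$ are uniformly bounded there. So the middle term is bounded on $U$. Choosing $a\le R_1$ and $b\ge R_2$ proves (i).

For (ii), by (i) and reflexivity it suffices to show that $\|u_n\|_X\to0$ whenever $u_n\in U$ and $u_n\rightharpoonup0$. By (2), evaluation at any $t>0$ is a bounded linear functional on $W_{\rm rad}$. Hence $u_n\to0$ pointwise on $A$, and $\|u_n\mathbf 1_A\|_{q_1}\to0$ by dominated convergence. Take the upper limit in (6) as $n\to\infty$, and then let $a\to0$ and $b\to\infty$.

**Part (iii).** Suppose that $W_{\rm rad}$ embeds continuously in $X$, and put
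$$
\tau_e(R)=\sup_{u\in U}\|u\mathbf 1_{E_R}\|_X .
$$
Multiplication by $\mathbf 1_{E_R}$ has norm at most $1$ on $X$, so $\tau_e(R)$ is finite. For each fixed $f\in X$ we have $\|f\mathbf 1_{E_R}\|_X\to0$ as $R\to e$, by dominated convergence applied to its two summands. If the embedding is compact, then $U$ has a finite $\varepsilon$-net in $X$ for every $\varepsilon>0$, and hence $\tau_e(R)\to0$ as $R\to e$.

Both converses therefore follow from the inequalities
$$
\mathcal S_0(q_1,R)\le C\tau_0(R)^{q_1},\qquad
\mathcal S_\infty(q_2,R)\le(2\tau_\infty(R))^{q_1}+(2\tau_\infty(R))^{q_2}, \tag{7}
$$
the first for $R\le1$ and the second for large $R$. To prove them, let $u\in U$ and write $u\mathbf 1_{E_R}=f_1+f_2$ with $f_i\in L^{q_i}_K$.

Let $e=0$ and $R\le1$. Since $\int_{B_1}K\,dx<\infty$ and $q_1\le q_2$, Hölder's inequality gives
$$
\|u\mathbf 1_{E_R}\|_{q_1}\le\|f_1\|_{q_1}+\|f_2\mathbf 1_{B_1}\|_{q_1}\le\|f_1\|_{q_1}+C\|f_2\|_{q_2}.
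$$

Let $e=\infty$. By (2), for large $R$ every $u\in U$ satisfies $|u|\le1$ on $E_R$, so $|u|^{q_2}\le|u|^{q_1}$ there. At almost every point of $E_R$, either $|u|\le2|f_1|$ or $|u|\le2|f_2|$. Hence
$$
\int_{E_R}K|u|^{q_2}\,dx\le\|2f_1\|_{q_1}^{q_1}+\|2f_2\|_{q_2}^{q_2}.
$$

Taking the infimum over decompositions and then the supremum over $u$ gives (7). ∎

This completes the proof of all five theorems of [1].

## 6. Optimality

This section is not needed for the proofs above. It uses standard bump functions. For earlier work on the criticality of such exponents for power-type potentials, see [13].

**Proposition.** *Fix $e$, $\alpha\in\mathbb R$, $\beta\in[0,1]$, an admissible $\gamma$, and $q>1$.*

*(i) If $V=r^{-\gamma}$ and $K=r^\alpha V^\beta$, then $\mathcal S_e(q,R)\ge cR^\delta$ for $R$ near $e$.*

*(ii) If $q<p\beta$, there is a power $V$ of $r$, with $V\ge r^{-\gamma}$ near $e$, such that $K=r^\alpha V^\beta$ gives $\mathcal S_e(q,R)=\infty$ for every $R$.*

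*Proof.* (i) Fix a nonzero $\varphi\in C_c^\infty(0,1)$. Let $R$ be near $e$, and put $t=R/2$ if $e=0$ and $t=R$ if $e=\infty$. For $t^{\gamma/p}\le\ell\le t$, the function $u=\varphi((r-t)/\ell)$ is supported in $\{t<r<2t\}\subset E_R$.

Put $m=t^{N-1-\gamma}\ell$. Since $\ell^{-p}\le t^{-\gamma}$ and $K=r^{\kappa-\gamma}$,
$$
\|u\|^p\le Cm,\qquad\int K|u|^q\,dx\ge c\,t^\kappa m .
$$
Thus $\mathcal S_e(q,R)\ge c\,t^\kappa m^{1-q/p}$. If $q\le p$, choose $\ell=t$, which gives $m=t^{p\mu}$. If $q\ge p$, choose $\ell=t^{\gamma/p}$, which gives $m=t^{p\nu}$. In both cases the lower bound is $c\,t^\delta$.

(ii) Here $q<p$. Apply (i) with an admissible $\gamma'$ in place of $\gamma$. The exponent becomes
$$
\delta'=\alpha+N(1-q/p)-\gamma'(\beta-q/p),\qquad\text{where }\beta-q/p>0.
$$
If $e=0$, take $\gamma'\ge\gamma$ so large that $\delta'<0$. If $e=\infty$, take $\gamma'\le\gamma$ so negative that $\delta'>0$. Then $V=r^{-\gamma'}\ge r^{-\gamma}$ near $e$, and $\mathcal S_e(q,R)\to\infty$ as $R\to e$. Since $\mathcal S_e$ can only decrease as $R$ moves towards $e$, it is identically infinite. ∎

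Consequently, $\mathcal S_e(q,R)\to0$ for every pair $(V,K)$ satisfying (H) if and only if $q\ge p\beta$ and $\delta$ has the sign required in Theorem C. The same holds for $\mathcal R_e$.
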